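\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A Short Proof of Efficiency for Procurement Auctions\\ with Best and Final Offers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider sequential procurement auctions in which a seller can commit to a ``best and final offer'' (BAFO) and remain eligible to win. Gkatzelis, McAfee, and Paes Leme introduced two classes of such auctions and showed that all of their subgame perfect equilibria are efficient, whatever the buyer's valuation. Their proof uses a lemma on the stability of the winning set, followed by a separate backward induction for each class, and it keeps track of tie-breaking throughout. We give one short induction that covers both classes. Its inductive step is a single inequality, which compares a seller's equilibrium move with her truthful move. The argument never examines how ties are broken, so it also removes the assumption that tie-breaking satisfies independence of irrelevant alternatives.
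\end{abstract}

\section{Introduction}
A laboratory that buys a microscope also needs lenses that fit it and software that can read its images. Two lens makers compete with each other, but each of them depends on the maker of the microscope. Such a mix of substitutes and complements is troublesome for a buyer. If the suppliers of two complementary parts both ask for too much, neither can rescue the sale alone, and a valuable trade is lost.

\citet{GMP25} showed that this failure disappears when sellers act one at a time and can publicly freeze their prices without leaving the auction. Their theorem places no condition on the buyer's valuation or on the order in which the sellers are approached. The purpose of this paper is to give it a simpler proof.

\subsection{Our Results}
We prove the efficiency theorem for both auction classes of \citet{GMP25}: Name-Your-BAFO auctions (their Theorem~3.2) and descending auctions with BAFO (their Theorem~4.2).\footnote{Statement numbers refer to the arXiv version of that paper.} We allow any deterministic tie-breaking rule, even one that depends on the history of play, whereas they require independence of irrelevant alternatives (IIA).

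\paragraph{What makes the proof simpler.}
We retain their idea of attaching ``conditional prices'' to the nodes of the game tree and arguing by backward induction. Their inductions identify \emph{which} of the buyer's optimal sets is chosen at each node. This calls for a stability lemma based on IIA and, in the descending auction, for four cases in which the tie-breaking must be followed.

We show only that the chosen set is \emph{some} optimal set. The seller who moves always has a truthful move, which leaves the conditional prices unchanged. By induction, that move leads to an optimal set, so it suffices to show that her equilibrium move leads to a set that is at least as good. This is one inequality, and it is the same in both auctions. We also cap each conditional price at the seller's current price, which corrects the inductive claim of \citet{GMP25} at nodes where a price has fallen below cost (Remark~\ref{rem:cap}).

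\subsection{Related Work}
The model, both auctions, and the efficiency theorem are due to \citet{GMP25}, and we know of no other proof of that theorem. Classical guarantees for iterative auctions rest on gross substitutes \citep{KC82,GS99}. \citet{BNP14} study sellers who post prices simultaneously to a single buyer. They show that when sellers have costs, all pure equilibria are efficient under gross substitutes, but not under submodularity.

The observation that sequential offers can eliminate inefficient equilibria is older. \citet{PR98} prove that all equilibria are efficient in a sequential version of the common agency game of \citet{BW86}. There, each principal announces a whole schedule of transfers, contingent on the agent's action, whereas here a seller controls a single price and may move many times. Finally, comparing two sets that are each optimal at their own prices is the standard revealed preference argument behind monotonicity conditions in mechanism design (e.g., \citealp{Rochet87}). Our proof does not rely on any of these results.

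\section{Preliminaries}
There is one buyer and a set $N=\{1,\dots,n\}$ of sellers. Seller $i$ has a cost $c_i\in\mathbb{N}$, and the buyer has an arbitrary valuation $v:2^N\to\mathbb{R}$. The buyer's demand at prices $p$ is
\[
D(v;p)=\arg\max_{X\subseteq N}\Big[v(X)-\sum_{j\in X}p_j\Big].
\]
A set of sellers is \emph{efficient} if it maximizes the social welfare $v(X)-\sum_{j\in X}c_j$, that is, if it belongs to $D(v;c)$.

\paragraph{Procurement auctions.}
An auction ends with a price vector $p$ and a set of winners. Seller $i$ has utility $p_i-c_i$ if she wins and $0$ if she loses. As in \citet{GMP25}, she prefers a win at price $c_i$ to a loss. All that we use about her preferences is the resulting strict ranking
\begin{equation}\label{eq:pref}
\text{winning at a price}\ge c_i\quad\succ\quad\text{losing}\quad\succ\quad\text{winning at a price}<c_i .
\end{equation}

\paragraph{Winner selection and tie-breaking.}
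Whenever an auction selects a set from $D(v;p)$, it may do so by any deterministic rule, which may depend on the entire history.

\paragraph{Extensive form games and subgame perfect equilibrium.}
The sellers know the valuation, the costs, and the auction rules, and they observe all moves. An auction thus defines a game tree, in which one seller moves at each internal node. A strategy profile chooses a child of every internal node, and following these choices from any node leads to a leaf, the \emph{outcome from} that node. The profile is a \emph{subgame perfect equilibrium} (SPE) if, at every internal node, the mover weakly prefers the outcome from the chosen child to the outcome from any other child.

\section{Sequential Auctions with BAFO}
We describe the two auctions in a common notation. At each node $s$ there is a vector $p(s)$ of current prices and a set $F(s)$ of \emph{frozen} sellers. In both auctions the order in which sellers are approached is arbitrary and may be adaptive.

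\paragraph{Name-Your-BAFO auctions.}
Each seller is approached once and names a bid in $\mathbb{N}$, at which her price is frozen. Until then, we regard her as unfrozen with price $\infty$. When all bids are in, a set in $D(v;p)$ wins.

\paragraph{Descending auctions with BAFO.}
All prices start at an integer $h\ge\max_i c_i$. In each round the auction selects a tentative allocation from $D(v;p)$ and approaches an unfrozen seller outside it. She either lowers her price by $1$ or freezes it. A price that reaches $0$ is frozen automatically. When every seller outside the tentative allocation is frozen, the auction stops and that allocation wins.

\medskip
The game trees have depth at most $n$ and $n(h+1)$, respectively. In both, prices never rise, only unfrozen sellers move, and a move affects only the mover's price and whether she is frozen. At a leaf, the winners form a set in $D(v;p)$ and every loser is frozen.

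\subsection{Buying a Lock and a Key}
A small example shows the comparison on which the proof is built. The buyer values a lock and a key at $10$ together and at $0$ separately, and the two sellers have costs $2$ and $3$. With simultaneous bids, it is an equilibrium for both to bid $9$ and sell nothing.

Now let the lock seller bid first. If she bid her cost, the key seller could win by bidding her own cost. The key seller would therefore win in equilibrium, and the buyer would take both items. So the lock seller has a move that wins at her cost, and by~\eqref{eq:pref} her equilibrium move must also win, at a price of at least $2$. Hence both items are bought. We did not have to find the equilibrium bids, or ask what the buyer does when they add up to exactly $10$.

\section{Efficiency of Auctions with BAFO}

\begin{theorem}\label{thm:main}
For any valuation and any tie-breaking rule, the set of winners in every subgame perfect equilibrium of a Name-Your-BAFO auction or of a descending auction with BAFO is efficient.
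\end{theorem}

Fix an SPE, and let $W(s)$ be the set of winners in the outcome from node $s$.

\begin{definition}\label{def:conditional}
The \emph{conditional price} of seller $i$ at node $s$ is
\[
\hat p_i(s)=
\begin{cases}
p_i(s), & \text{if } i\in F(s),\\
\min\{p_i(s),c_i\}, & \text{otherwise.}
\end{cases}
\]
\end{definition}

We need two observations about the moves available to a seller.

\begin{enumerate}[label=(\alph*)]
\item\label{obs:truthful} \emph{The mover $i$ always has a move that leaves $\hat p$ unchanged; we call it her truthful move.} In a Name-Your-BAFO auction, she bids $c_i$. In a descending auction, she freezes if $p_i\le c_i$ and lowers her price otherwise. In the last case $p_i-1\ge c_i$ by integrality, so $\hat p_i$ stays at $c_i$ (also if the price reaches $0$, since then $c_i=0$).

\item\label{obs:safe} \emph{If $p_i(s)\ge c_i$, then $i$ does not win below cost in the outcome from $s$.} If she never moves again, her price does not change. Otherwise, at her next move she can freeze at a price of at least $c_i$, and by~\eqref{eq:pref} any outcome of doing so is better than winning below cost.
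\end{enumerate}

\begin{lemma}\label{lem:main}
At every node $s$, we have $W(s)\in D(v;\hat p(s))$.
\end{lemma}

\begin{proof}
Write $U_s(X)=v(X)-\sum_{j\in X}\hat p_j(s)$. We show by backward induction that $W(s)$ maximizes $U_s$.

At a leaf, $W(s)$ is optimal at prices $p(s)$. All losers are frozen, so $\hat p(s)$ arises from $p(s)$ by discounting winners only. The set $W(s)$ receives the whole discount and therefore stays optimal.

At an internal node $s$ with mover $i$, let $e$ be the child chosen in equilibrium, so that $W(s)=W(e)$, and let $t$ be the child reached by the truthful move. By~\ref{obs:truthful} and induction, $W(t)$ maximizes $U_t=U_s$. It thus suffices to show that $U_s(W(e))\ge U_s(W(t))$. The vectors $\hat p(e)$ and $\hat p(s)$ differ only in coordinate $i$; let $\delta=\hat p_i(e)-\hat p_i(s)$. Induction gives $U_e(W(e))\ge U_e(W(t))$, which rearranges to
\begin{equation}\label{eq:key}
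U_s(W(e))-U_s(W(t))\;\ge\;\delta\cdot\big(\mathbf 1[i\in W(e)]-\mathbf 1[i\in W(t)]\big).
\end{equation}
The right-hand side is nonnegative because $i$ weakly prefers $e$ to $t$:
\begin{itemize}[leftmargin=*]
\item If $\delta>0$, then $\hat p_i(s)<\hat p_i(e)\le p_i(s)$, so $\hat p_i(s)=c_i$, and hence $p_i(t)\ge\hat p_i(t)=c_i$. By~\ref{obs:safe}, a win from $t$ pays at least $c_i$, which is better than losing. So $i\in W(t)$ implies $i\in W(e)$.
\item If $\delta<0$, then $\hat p_i(e)<\hat p_i(s)\le c_i$, so $p_i(e)<c_i$. As prices never rise, a win from $e$ pays less than $c_i$, which is worse than losing. So $i\in W(e)$ implies $i\in W(t)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At the root $r$ we have $\hat p(r)=c$, so Lemma~\ref{lem:main} gives $W(r)\in D(v;c)$.
\end{proof}

This completes the proof. The following two remarks only compare Lemma~\ref{lem:main} with the original inductive claim.

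\begin{remark}\label{rem:cap}
\citet{GMP25} give every unfrozen seller the conditional price $c_i$. With that definition their Lemma~4.1, which is stated for all nodes, can fail off the equilibrium path. Take one seller, with $v(\emptyset)=0$, $v(\{1\})=3/2$, $c_1=2$, and $h=3$. If she lowers her price twice, the auction stops and buys from her at price $1$ while she is unfrozen, although the buyer demands nothing at price $c_1$. The minimum in Definition~\ref{def:conditional} accounts for such nodes.
\end{remark}

\begin{remark}
Suppose that tie-breaking does satisfy IIA: if the rule picks $X$ from a demand set $D$, it picks $X$ from every demand set $D'$ with $X\in D'\subseteq D$. Then the same induction shows that $W(s)$ is the very set that the rule picks from $D(v;\hat p(s))$. At a leaf, the discount can only shrink the demand set. At an internal node, the left-hand side of~\eqref{eq:key} is at most $0$, so both sides vanish, and $W(e)$ and $W(t)$ each maximize both $U_s$ and $U_e$. The difference $U_e-U_s$ takes at most two values, and a common maximizer attains its largest or its smallest value, so one of the two demand sets contains the other. IIA now gives $W(e)=W(t)$.
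\end{remark}

\section{Conclusion and Future Directions}
Both BAFO auctions are efficient for the same reason. A seller can always keep the conditional prices as they are, and the moves she is willing to make instead never lead the buyer to a worse set at those prices.

Because the proof uses only the ranking~\eqref{eq:pref}, it says little about what the winners are paid. It also needs each seller to foresee whether a move will make her win. The questions of \citet{GMP25} about the buyer's total payment, and about sellers with limited information, therefore seem to need further ideas.

\end{document}
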